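\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ach}[thm]{Achtung!}
\newtheorem{question}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{structure*}{Structure}

\newcommand\Set{\mathbf{Set}}
\newcommand\colim{\operatorname{colim}}
\newcommand\pt{\mathsf{pt}}
\newcommand\Sc{\mathsf{S}}
\newcommand\Ind{\mathsf{Ind}}
\newcommand\ca{\mathcal{A}}
\newcommand\ce{\mathcal{E}}
\newcommand\cf{\mathcal{F}}
\newcommand\cg{\mathcal{G}}
\newcommand\cm{\mathcal{M}}
\newcommand\cq{\mathcal{Q}}
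\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\JJ{\mathbb{J}}
\newcommand\EAcc{\ce\text{-}\mathrm{Acc}}
\newcommand\BTop{\mathrm{BTopoi}_{/\ce}}
\newcommand\LTop{\lambda\text{-}\mathrm{Topoi}_{/\ce}}

\title{The Scott adjunction over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the elementary topoi with natural numbers over which the Scott adjunction, between accessible categories with filtered colimits and bounded topoi, holds. They are characterized by a Löwenheim--Skolem property, and they include all Grothendieck topoi and all realizability topoi. In particular we prove Di Liberti's conjecture on the relative Scott adjunction, with its infinitary part. We exhibit a base over which a countable dcpo has no Scott topos. Over sets, we show that every Grothendieck topos is a subtopos of the Scott topos of a dcpo, which answers questions of Henry and of Di Liberti.
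\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{General setting}
The points of a Grothendieck topos form an accessible category with filtered colimits. Di Liberti and Henry found that this assignment has a left biadjoint, which sends $\ca$ to the topos $\Sc(\ca)$ of functors $\ca\to\Set$ preserving filtered colimits \cite[Thm.~2.1.1]{DL}, \cite[\S2]{Hen}. This is the \textbf{Scott adjunction}. It has a variant for each regular cardinal $\lambda$, involving $\lambda$-filtered colimits and $\lambda$-topoi.

Di Liberti conjectured that $\Set$ can be replaced by any Grothendieck topos $\ce$, and in the $\lambda$-variant by any $\lambda$-topos \cite[\S7.3.1]{DL}. He left open which structure the relative points should carry, and suggested that they might be fibred over $\ce$. We follow this suggestion. The closest earlier results are the tensor of a topos with an ordinary accessible category \cite[\S5.2]{DL}, and Tendas' Scott adjunction for categories enriched over a suitable locally presentable base \cite[\S5]{Ten}. Neither concerns fibred categories or elementary bases.

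\subsection*{Main results and structure}
Our main theorem gives the exact range of the adjunction. The notion of \emph{enough cardinals} (Def.~\ref{cardinals}) involves only the sets of $\ce$.

\begin{tcolorbox}
\begin{thm*}[Thm.~\ref{criterion}]
For an elementary topos $\ce$ with a natural numbers object, the following are equivalent.
\begin{enumerate}
\item There is a biadjunction $\Sc_\ce:\EAcc_\omega\leftrightarrows\BTop:\pt_\ce$.
\item The points of every bounded $\ce$-topos form an accessible category over $\ce$.
\item $\ce$ has enough cardinals above $\omega$.
\end{enumerate}
\end{thm*}
\begin{thm*}[Thm.~\ref{bases}, Thm.~\ref{failure}]
These conditions hold for Grothendieck topoi, realizability topoi, and topoi with internal choice. The $\lambda$-variant holds over every Grothendieck topos in which $\lambda$-small products of epimorphisms are epimorphisms, hence over every $\lambda$-topos. On the other hand, there is a cocomplete Boolean topos over which a countable dcpo has no Scott topos.
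\end{thm*}
\end{tcolorbox}

The last assertion shows that Scott topoi of posets can be complicated. Henry asked whether, over sets, they are always localic \cite[\S2]{Hen}. We show that they contain all topoi.

\begin{tcolorbox}
\begin{thm*}[Thm.~\ref{universal}]
Every Grothendieck topos is a subtopos of $\Sc(P)$ for some dcpo $P$.
\end{thm*}
\end{tcolorbox}

This also answers the first question of \cite[\S7.4]{DL}. It further shows that the restriction of the adjunction to abstract elementary classes, stated in \cite[\S4.3.2]{DL}, needs a correction (Rem.~\ref{aec}).

\begin{structure*}
Sec.~\ref{background} contains the definitions. Sec.~\ref{promenade} constructs the adjunction, and Sec.~\ref{logic} decides over which bases it exists. Sec.~\ref{geometry} treats dcpos and can be read on its own. The technical lemmas are in the Toolbox (Sec.~\ref{toolbox}), which depends only on Sec.~\ref{background}.
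\end{structure*}

\section{Background}\label{background}

\subsection{Working over a base}
A \emph{base} is an elementary topos $\ce$ with a natural numbers object. A \emph{category over $\ce$} is an $\ce$-indexed category that is a stack for finite jointly epimorphic families. Functors and natural transformations are indexed.

We reason in the stack semantics \cite{Shu}, that is, in Kripke--Joyal semantics with quantifiers ranging also over the objects of the fibres. Thus a set is an object of a slice of $\ce$, a family of sets is an arrow, a small category is an internal category, and $\Set$ is $\ce$ indexed over itself.

\begin{ach}
Internal arguments are intuitionistic and use no choice. They use separation and induction only for bounded formulas. Arguments called \emph{external}, and all of Sec.~\ref{geometry}, take place in ordinary set theory with choice.
\end{ach}

\subsection{Accessible categories}

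\begin{defn}[$\kappa$-filtered]\label{filtered}
Let $\kappa$ be a family of sets. A set is \emph{$\kappa$-small} if it is isomorphic to a member of $\kappa$. This is a bounded condition. We write $\mu\subseteq\kappa$ if all members of $\mu$ are $\kappa$-small. A \emph{$\kappa$-product} is a product indexed by a $\kappa$-small set. A small category $I$ is \emph{$\kappa$-filtered} if it is filtered and $I$-colimits commute with $\kappa$-products in $\Set$.
\end{defn}

\begin{defn}[Accessible category]
Let $\ca$ be locally small, with $\kappa$-filtered colimits. An object $c$ is \emph{$\kappa$-presentable} if $\ca(c,-)$ preserves these colimits. The category $\ca$ is \emph{$\kappa$-accessible} if it has a small full subcategory $C$ of $\kappa$-presentable objects such that every object is a $\kappa$-filtered colimit of objects isomorphic to objects of $C$. It is \emph{accessible} if this holds for some $\kappa$ and $C$ defined over the terminal object of $\ce$.
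\end{defn}

\begin{defn}[Arity]
An \emph{arity} is a family $\lambda$ of projective sets containing the finite cardinals. Here $K$ is projective if every surjection onto $K$ splits. We put $X^{<\lambda}=\sum_{K\in\lambda}X^K$. A functor is \emph{$\lambda$-exact} if it preserves finite limits and $\lambda$-products.
\end{defn}

\begin{exa}\label{arities}
Over any base the finite cardinals form an arity $\omega$, and $\omega$-filtered means filtered.

Externally, let $\lambda$ be a regular cardinal and let $\ce$ be a Grothendieck topos in which products of fewer than $\lambda$ epimorphisms are epimorphisms. Then the constant sheaves $\Delta\alpha$, for $\alpha<\lambda$, form an arity, again called $\lambda$. Indeed, an epimorphism onto $U\times\Delta\alpha$ is a family of epimorphisms $Z_i\to U$. Its object of sections is a pullback of $\prod_i Z_i\to U^\alpha$, so it covers $U$.

The hypothesis holds if $\ce$ is an ordinary \emph{$\lambda$-topos}, that is, a reflective subcategory of a presheaf topos whose reflector preserves $\lambda$-small limits. The reason is that each epimorphism of $\ce$ is the reflection of an epimorphism of presheaves.
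\end{exa}

\begin{defn}[$\EAcc_\lambda$]
The objects of $\EAcc_\lambda$ are the categories over $\ce$ that have $\lambda$-filtered colimits and are $\mu$-accessible for some $\mu\supseteq\lambda$. The $1$-cells are the functors preserving $\lambda$-filtered colimits, and the $2$-cells are natural transformations.
\end{defn}

For $\lambda=\omega$ the condition $\mu\supseteq\lambda$ is no restriction. Over ordinary sets, $\kappa$-filtered has its usual meaning for the least infinite regular cardinal exceeding all members of $\kappa$. So in that case $\EAcc_\lambda$ is the $2$-category $\mathrm{Acc}_\lambda$ of \cite{DL}.

\subsection{Topoi}

\begin{defn}[$\LTop$]
A \emph{$\lambda$-topos over $\ce$} is a category equivalent to a reflective subcategory of some $\Set^{C^\circ}$, with $C$ small and with $\lambda$-exact reflector. A morphism $\cg\to\cf$ is a cocontinuous $\lambda$-exact functor $\cf\to\cg$, and the $2$-cells are natural transformations. We write $\pt_\ce(\cf)$ for the category over $\ce$ of cocontinuous $\lambda$-exact functors $\cf\to\Set$.
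\end{defn}

\begin{rem}[Standard facts]\label{facts}
We use the following from \cite[B3.1--B3.3, B4.2]{Ele}.
\begin{enumerate}
\item A geometric morphism $\gamma:\cf\to\ce$ is \emph{bounded} if there is $B\in\cf$ such that every object is a subquotient of some $B\times\gamma^*I$. For $\lambda=\omega$, the definition above gives the $2$-category $\BTop$ of bounded $\ce$-topoi. Any small generating full subcategory can serve as $C$. If $\ce$ is a Grothendieck topos, then $\BTop=\mathrm{Topoi}_{/\ce}$.
\item A left exact localization of $\Set^{C^\circ}$ consists of the sheaves for a topology on $C$. Its points are the functors $-\otimes M$, where $M:C\to\Set$ is flat and sends covers to jointly surjective families.
\item Every geometric theory over $\ce$ has a bounded classifying topos.
\end{enumerate}
\end{rem}

\subsection{Cardinals}

\begin{defn}[Regular family]
A family $\kappa$ is \emph{regular} if:
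\begin{enumerate}
\item[(R1)] $\NN$ is $\kappa$-small, and so are subsets and quotients of $\kappa$-small sets;
\item[(R2)] $\sum_{k\in K}L_k$ is $\kappa$-small whenever $K$ and all the $L_k$ are;
\item[(R3)] every surjection $Z\to K$ onto a $\kappa$-small set restricts to a surjection on some $\kappa$-small subset of $Z$.
\end{enumerate}
\end{defn}

\begin{defn}[Enough cardinals]\label{cardinals}
A set $Q$ with a transitive relation $\prec$ is \emph{$\lambda$-directed} if for each $(q_k)\in Q^{<\lambda}$ there is $q\in Q$ with $q_k\prec q$ for all $k$. We write $\lambda\lhd\kappa$ if $\kappa$ is regular and:
\begin{enumerate}
\item[(S1)] $\lambda\subseteq\kappa$, and $K^{<\lambda}$ is $\kappa$-small whenever $K$ is;
\item[(S2)] every $\kappa$-small subset of a $\lambda$-directed set lies in a $\kappa$-small $\lambda$-directed subset.
\end{enumerate}
The base has \emph{enough cardinals above $\lambda$} if for every family $\mu$ there is $\kappa\supseteq\mu$ with $\lambda\lhd\kappa$. Here $\mu$ and $\kappa$ are defined over the terminal object.
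\end{defn}

\begin{rem}\label{dc}
For $\lambda=\omega$, condition (S1) follows from regularity: each $K^n$ is small by induction on $n$, and so is their sum. If dependent choice holds, then (S2) follows too. Indeed, by (R3) each small $A\subseteq Q$ lies in a small $A'$ containing upper bounds for all lists from $A$, and we take the union of a sequence $A\subseteq A'\subseteq A''\subseteq\cdots$.
\end{rem}

\subsection{Literature}
Defining filteredness by commutation with limits follows \cite{ABLR}. Martini and Wolf develop accessibility in this way inside an $\infty$-topos \cite{MW}. Regular families are close to the representable classes of small maps with collection of \cite{JM,MP}. Condition (S2) is modelled on the sharp inequality of cardinals \cite[2.11]{AR}, and is related to Aczel's relation reflection \cite{Acz}. A connection between models of regular theories and weak choice principles appears in \cite{FL}.

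\section{Promenade}\label{promenade}

We state the adjunction, describe its two halves, and then prove it. In this section $\lambda$ is an arity and $\ce$ has enough cardinals above $\lambda$.

\begin{thm}[The relative Scott adjunction]\label{adjunction}
There is a biadjunction
\[\Sc_\ce:\EAcc_\lambda\leftrightarrows\LTop:\pt_\ce.\]
\end{thm}

\subsection{The functor of points}

\begin{prop}\label{points}
For every $\lambda$-topos $\cf$ over $\ce$, the category $\pt_\ce(\cf)$ lies in $\EAcc_\lambda$. It is $\kappa$-accessible for some $\kappa$ containing any prescribed family.
\end{prop}

\begin{proof}
A pointwise $\lambda$-filtered colimit of cocontinuous $\lambda$-exact functors is again one. So $\pt_\ce(\cf)$ has $\lambda$-filtered colimits, and the functors $\pt_\ce(f)$ preserve them.

Let $a:\Set^{C^\circ}\to\cf$ be a $\lambda$-exact reflector. A point $p$ is $\lambda$-exact if and only if $pa$ is. By Rem.~\ref{facts}(2), $\pt_\ce(\cf)$ is therefore the full subcategory of $\Set^C$ on the functors $M$ that are $\lambda$-flat (Lem.~\ref{sound}) and send covers to jointly surjective families. Explicitly:
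\begin{itemize}
\item for each $\lambda$-small family of elements $x_k$ there are an element $y$ and arrows $f_k$ with $f_ky=x_k$;
\item for each $\lambda$-small family of pairs $f_k,g_k:d\to c_k$ and each $x\in M(d)$ with $f_kx=g_kx$ for all $k$, there are $y$ and $h$ with $hy=x$ and $f_kh=g_kh$ for all $k$;
\item for each covering sieve on $c$ and each $x\in M(c)$, there are $y$ and an arrow $f$ of the sieve with $fy=x$.
\end{itemize}
This subcategory is axiomatic (Def.~\ref{axiomatic}). We conclude by applying Lem.~\ref{LS} with $\kappa$ large enough.
\end{proof}

\subsection{The Scott construction}

\begin{con}
For $\ca\in\EAcc_\lambda$, let $\Sc_\ce(\ca)$ be the category over $\ce$ of functors $\ca\to\Set$ preserving $\lambda$-filtered colimits. Its fibre over $U$ consists of such functors over the base $\ce/U$. It has colimits, finite limits and $\lambda$-products, all computed pointwise.
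\end{con}

To find generators we use a relative form of the covers of \cite[4.5]{BR} and \cite[\S3.4.1]{DL}.

\begin{con}[The cover]
Let $\ca$ be $\mu$-accessible, where $\mu\supseteq\lambda$, with generating subcategory $C$. Let $\Ind_\lambda(C)\simeq\pt_\ce(\Set^C)$ be the category of $\lambda$-flat presheaves on $C$. It contains the representables and is closed under $\lambda$-filtered colimits.

The nerve $Na=\ca(-,a)|_C$ preserves $\mu$-filtered colimits, so it takes values in $\Ind_\lambda(C)$. It has a left adjoint
\[L:\Ind_\lambda(C)\to\ca,\]
which takes the colimit over the category of elements. That category is $\lambda$-filtered by Lem.~\ref{sound}. The counit $LNa\to a$ is invertible for $a\in C$. Since $LN$ preserves $\mu$-filtered colimits, it is invertible for all $a$. Write $u_W:W\to NLW$ for the unit, and put
\[\cq=\{X\in\Set^C : u_W\otimes X\text{ is bijective for all }W\in\Ind_\lambda(C)\}.\]
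\end{con}

\begin{lem}\label{restriction}
Restriction to $C$ is an equivalence $\Sc_\ce(\ca)\simeq\cq$.
\end{lem}

\begin{proof}
If $F\in\Sc_\ce(\ca)$, then $W\otimes F|_C\cong FLW$. Since $Lu_W$ is invertible, $F|_C\in\cq$. Moreover $Na\otimes F|_C\cong Fa$.

Conversely, let $X\in\cq$ and put $Fa=Na\otimes X$. Then $F|_C\cong X$, and $u$ gives $FL\cong -\otimes X$. For a $\lambda$-filtered diagram $(a_i)$ we have $\colim a_i\cong L(\colim Na_i)$. Hence
\[F(\colim a_i)\cong(\colim Na_i)\otimes X\cong\colim Fa_i.\qedhere\]
\end{proof}

\begin{lem}\label{Qaxiomatic}
$\cq$ is an axiomatic subcategory of $\Set^C$.
\end{lem}

\begin{proof}
By Prop.~\ref{points}, $\Ind_\lambda(C)$ is $\kappa$-accessible for some $\kappa\supseteq\mu$. Both $W\otimes X$ and $NLW\otimes X$ preserve $\kappa$-filtered colimits in $W$. So in the definition of $\cq$ it suffices to let $W$ range over a small generating subcategory.

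For a flat presheaf $W$, the set $W\otimes X$ consists of classes $w\otimes x$ with $w\in W(c)$ and $x\in X(c)$. By filteredness, $w\otimes x=w'\otimes x'$ if and only if there are $f:c\to e$, $f':c'\to e$ and $w''\in W(e)$ with
\[w''f=w,\qquad w''f'=w',\qquad fx=f'x'.\]
This formula does not quantify over elements of $X$. Injectivity of $u_W\otimes X$ says that $u_W(w)\otimes x=u_W(w')\otimes x'$ implies $w\otimes x=w'\otimes x'$. Surjectivity says that for all $z\in NLW(c)$ and $x\in X(c)$ there is $y$ such that $z\otimes x=u_W(w)\otimes y$ for some $w$. Both conditions have the form of Def.~\ref{axiomatic}.
\end{proof}

\begin{prop}\label{topos}
$\Sc_\ce(\ca)$ is a $\lambda$-topos over $\ce$.
\end{prop}

\begin{proof}
By Lem.~\ref{restriction} we may work with $\cq$, which is closed in $\Set^C$ under colimits, finite limits and $\lambda$-products. Choose $\kappa$ so that Lem.~\ref{LS} applies to $\cq$. Let $D$ be a small full subcategory representing the $\kappa$-small objects of $\cq$. By (R1), (R2) and (S1), it is closed up to isomorphism under equalizers and $\lambda$-products.

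The nerve $\cq\to\Set^{D^\circ}$ has a left adjoint $a$, given by $a(Y)(c)=Y\otimes\mathsf{ev}_c$, where $\mathsf{ev}_c:D\to\Set$ is evaluation. The counit is invertible on $D$. By Lem.~\ref{LS}, the nerve preserves $\kappa$-filtered colimits and $D$ generates $\cq$ under them. So the counit is invertible and the nerve is fully faithful.

Each $\mathsf{ev}_c$ preserves $\lambda$-products and equalizers, so it satisfies condition (b) of Lem.~\ref{sound}. Hence $a$ is $\lambda$-exact.
\end{proof}

\subsection{Proof of the adjunction}

\begin{proof}[Proof of Thm.~\ref{adjunction}]
Both constructions act on morphisms by precomposition. By Props.~\ref{points} and~\ref{topos} they land in the stated $2$-categories. The rest is the exchange of variables of \cite[\S2.4]{DL}. All relevant limits and colimits are pointwise, so each of
\[\LTop(\Sc_\ce(\ca),\cf)\qquad\text{and}\qquad\EAcc_\lambda(\ca,\pt_\ce(\cf))\]
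is equivalent to the category of functors $\cf\times\ca\to\Set$ that are cocontinuous and $\lambda$-exact in the first variable and preserve $\lambda$-filtered colimits in the second. These equivalences are natural in $\ca$ and $\cf$.
\end{proof}

\section{Logic}\label{logic}

\subsection{The range of the adjunction}

\begin{thm}\label{criterion}
For a base $\ce$ the following are equivalent.
\begin{enumerate}
\item $\pt_\ce$ maps $\BTop$ into $\EAcc_\omega$ and has a left biadjoint.
\item $\pt_\ce(\cf)$ is accessible for every bounded $\ce$-topos $\cf$.
\item $\ce$ has enough cardinals above $\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Thm.~\ref{adjunction} gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is immediate. Assume (2). Let $(X_j)_{j\in J}$ be a family, enlarged so as to contain $\NN$ and all subsets of $1$.

Let $\mathbf{Dir}$ be the category of $\omega$-directed sets and maps preserving $\prec$. Let $\mathbf{Cov}(X)$ be the full subcategory of $\Set/X$ on the surjections. The disjoint union
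\[\cm=\Set\sqcup\mathbf{Dir}\sqcup\coprod_{j\in J}\mathbf{Cov}(X_j)\]
is the category of models of a geometric theory. By (2) it is $\mu$-accessible for some $\mu$, with generating subcategory $C$. A filtered diagram lies in one summand, and its colimit is computed on underlying sets.

Call a set $K$ \emph{compact} if, whenever $K$ is the union of a $\mu$-filtered diagram of subsets $K_i$, some $K_i$ equals $K$. Quotients of compact sets are compact.

\emph{Step 1: the underlying set $K$ of an object of $C$ is compact.} Let $K=\bigcup_iK_i$ as above. In the summand $\Set$, the identity of $K$ factors through some $K_i$. In $\mathbf{Cov}(X)$, the inclusion $K\to K+X=\colim(K_i+X)$ factors through a stage. In $\mathbf{Dir}$, the same holds for
\[K\to K+\{\infty\}=\colim(K_i+\{\infty\}),\]
where $q\prec\infty$ for every $q$, including $\infty$. In each case $K_i=K$ for some $i$.

\emph{Step 2: the family $\kappa$.} Let $\kappa$ be the family of all quotients of underlying sets of objects of $C$. Its members are compact. Conversely, any set is a $\mu$-filtered union of images of objects of $C$, so a compact set is $\kappa$-small. Thus $\kappa$-small means compact. Each $\mathbf{Cov}(X_j)$ is inhabited and therefore contains an object of $C$. Hence each $X_j$ is $\kappa$-small.

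\emph{Step 3: $\kappa$ is regular.} Let $K$ and all $L_k$ be compact, and let $\sum_kL_k=\bigcup_iS_i$ be a $\mu$-filtered union. The subsets $K_i=\{k:\{k\}\times L_k\subseteq S_i\}$ cover $K$, so one of them is $K$. This proves (R2). A subset of $K$ is a $K$-indexed sum of subsets of $1$, and (R1) follows. For (R3), write $Z$ as a $\mu$-filtered union of $\kappa$-small subsets. Their images cover the compact set $K$, so one of the images is $K$.

\emph{Step 4: $\omega\lhd\kappa$.} By Rem.~\ref{dc} only (S2) remains. An object $Q$ of $\mathbf{Dir}$ is a $\mu$-filtered union of images $Q_i$ of objects of $C$. These images are $\kappa$-small and directed. A compact $A\subseteq Q$ is the union of the $A\cap Q_i$, so it lies in some $Q_i$.
\end{proof}

\begin{rem}[Choice]
By (R3), these conditions imply that every set has a weakly initial set of covers (WISC). That principle is unprovable in ZF \cite{Kar}. So, with the present definitions, the Scott adjunction is not a theorem of ZF.
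\end{rem}

\subsection{Bases with enough cardinals}

\begin{thm}\label{bases}
\leavevmode
\begin{enumerate}
\item Let $\lambda$ be a regular cardinal. Let $\ce$ be a Grothendieck topos in which products of fewer than $\lambda$ epimorphisms are epimorphisms. Then $\ce$ has enough cardinals above $\lambda$.
\item Every realizability topos has enough cardinals above $\omega$.
\item So does every base satisfying the internal axiom of choice.
\end{enumerate}
In particular, the biadjunction of Thm.~\ref{adjunction} exists over every Grothendieck topos for $\lambda=\omega$, and over every $\lambda$-topos for any regular $\lambda$.
\end{thm}

\begin{proof}
Fix a family $X\to J$. In each case $\kappa$ will be the family of all subquotients of one object $B$. Each axiom asserts a bounded formula about arbitrary data, so it can be tested over a generating class of objects. Parts (1) and (2) are proved externally.

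(1) Let $G$ be a small generating full subcategory of $\ce$ closed under finite limits. Let $\|K\|$ be the cardinality of $\coprod_{V\in G}\ce(V,K)$. Choose a cardinal $\nu$ at least as large as $\lambda$, $\|X\|$ and the number of arrows of $G$. Put $\theta=2^\nu$, and call $K$ \emph{light} if $\|K\|\leq\theta$.

Since $\theta^\nu=\theta$, the sheaf associated to a presheaf with at most $\theta$ elements is light. So light objects are closed under subobjects, quotients, coproducts of size $\theta$ and limits of size $\nu$. Put $B=\coprod_\theta\coprod_{V\in G}V$.

For $U\in G$, an object $K\to U$ is $\kappa$-small if and only if $K$ is light. Indeed, a light $K$ is a quotient of a coproduct of at most $\theta$ objects of $G$, and this coproduct embeds in $B\times U$ over $U$. Conversely, if $K\to U$ is $\kappa$-small, then $U$ is covered by at most $\nu$ arrows $V\to U$ of $G$ such that $K\times_UV$ is a subquotient of $B\times V$. Hence $K$ is light.

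It follows that $\kappa$ contains the given family and satisfies (R1) and (S1). For (R2), let $L\to K$ have $\kappa$-small fibres, with $K$ light. Then $L$ is covered by the light objects $L\times_KV$, one for each arrow $V\to K$ with $V\in G$. So $L$ is light.

For (R3), let $Z\to K$ be an epimorphism with $K$ light. For each $V\to K$ with $V\in G$, choose a cover of $V$ in $G$ together with lifts to $Z$. These lifts, at most $\theta$ in number, generate a light subobject of $Z$ that covers $K$.

For (S2), let $Q\to U$ be $\lambda$-directed and let $A\subseteq Q$ be light. The object of pairs consisting of a tuple in $A^{<\lambda}$ and an upper bound covers $A^{<\lambda}$. The previous paragraph then gives a light $A'\supseteq A$ in which all tuples from $A$ have upper bounds. Iterate this $\nu^+$ times, taking unions at limit stages. The final union is light because $\nu^+\leq\theta$. It is computed sectionwise, because covers have at most $\nu$ members. A tuple in it is locally a sequence of fewer than $\lambda$ sections, and these lie in a single stage. So the union is $\lambda$-directed.

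(2) Let $\ce$ be the realizability topos of a partial combinatory algebra $\mathbb A$. A \emph{partitioned assembly} is a set with a map to $\mathbb A$ assigning realizers. These objects are projective, are closed under finite limits, include $\NN$, and cover every object \cite{vO}. Dependent choice follows, over any partitioned assembly: pull a total relation back to a projective cover, choose a successor map, and iterate it.

Choose covers $U_0\to J$ and $P_0\to X\times_JU_0$ by partitioned assemblies, and an infinite cardinal $\theta\geq|\mathbb A|,|P_0|$. Let $B=\theta\times\mathbb A$, with the second projection as realizer map. For a partitioned assembly $U$, we claim that $K\to U$ is $\kappa$-small if and only if $K$ is covered by a partitioned assembly $P$ whose fibres over $U$ have at most $\theta$ elements.

Such a $P$ embeds in $B\times U$ over $U$, which gives one direction. Conversely, a $\kappa$-small $K$ is a quotient of a subobject of $B\times U$, since $U$ is projective. Cover this subobject by a partitioned assembly, and keep one element for each pair that occurs as (image in $B\times U$, realizer). The original cover retracts onto the result over $B\times U$. So the result is still a cover, and its fibres have the required size.

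The claim shows that $\kappa$ contains the given family and $\NN$, so (R1) holds. Condition (R2) follows by composing covers. For (R3), lift $P\to K$ to $Z$ and take the image. Now apply Rem.~\ref{dc}.

(3) Let $B$ be the set of lists in $X+\NN$, so that $B\times B$ embeds in $B$. Condition (R1) is clear. For (R2), choose for each $k$ a partial surjection from $B$ onto $L_k$. For (R3), choose a section. Dependent choice holds, so Rem.~\ref{dc} applies.
\end{proof}

\subsection{The conjecture in external terms}
Over the bases considered in \cite[\S7.3.1]{DL}, both sides of the adjunction can be recognized by ordinary means.

\begin{prop}
Let $\ce$ be an ordinary $\lambda$-topos. For $\lambda=\omega$ this is any Grothendieck topos.
\begin{enumerate}
\item Let $\ca$ be a stack for the canonical topology that has $\lambda$-filtered colimits over $\ce$ and has accessible fibres. Then $\ca\in\EAcc_\lambda$.
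\item A bounded $\gamma:\cf\to\ce$ is a $\lambda$-topos over $\ce$ if and only if $\cf$ is an ordinary $\lambda$-topos and $\gamma^*$ preserves $\lambda$-small limits.
\end{enumerate}
\end{prop}

\begin{proof}
We argue externally, with the notation of the proof of Thm.~\ref{bases}(1).

(1) Hom-presheaves are sheaves of sets, so $\ca$ is locally small. If $I$ is a $\theta^+$-directed poset, then $\Delta I$ is $\kappa$-filtered by Lem.~\ref{directed}, because a light subobject of $U\times\Delta I$ meets at most $\theta$ summands. Hence reindexing preserves $\theta^+$-directed colimits.

By \cite[2.11--2.20]{AR}, we can raise $\nu$ so that each $\ca(U)$, for $U\in G$, is $\theta^+$-accessible and reindexing in $G$ preserves $\theta^+$-presentable objects. These objects form a small subcategory that generates $\ca$ under $\kappa$-filtered colimits. It remains to show that such an object $c\in\ca(U)$ is $\kappa$-presentable.

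Let $D:I\to\ca$ be a $\kappa$-filtered diagram over $U$. Apply the chain argument for (S2) to condition (b) of Lem.~\ref{sound}. It shows that $I$ is the $\theta^+$-directed union of its light $\lambda$-filtered subcategories $I'$. So
\[\ca(U)(c,\colim D)\cong\colim_{I'}\ca(U)(c,\colim D|_{I'}).\]
Each $I'$ locally has a cocone in $I$, since $\colim_i\lim_{i'\in I'}I(i',i)\cong1$. Thus a map $c\to\colim D$ locally factors through a stage. Likewise, two maps $c\to D(i)$ that agree in $\colim D$ agree in some $\colim D|_{I'}$, and hence locally at a stage.

(2) Products indexed by $\Delta\alpha$ are ordinary $\alpha$-fold products. Present $\ce$ as a $\lambda$-exact localization of a presheaf topos $\mathcal P$. For a category $C$ internal to $\ce$, the internal presheaves on $C$ in $\mathcal P$ form a presheaf topos. Those in $\ce$ form a $\lambda$-exact localization of it. Composing localizations gives ``only if''.

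Conversely, take a set $H$ of generators of $\cf$ closed under $\lambda$-small products. Let $D$ be the internal full subcategory indexed by $\Delta H$. It is closed under $\lambda$-products, because $\Delta$ preserves them. Let $a:\Set^{D^\circ}\to\cf$ be the left exact reflector. Since $\gamma^*$ preserves $\lambda$-small products, $a$ preserves $\lambda$-products of internal coproducts of representables.

Given presheaves $Y_k$, cover them by such coproducts $Z_k$. In both categories $\lambda$-products preserve epimorphisms, so the comparison $a\prod Y_k\to\prod aY_k$ is an epimorphism. Apply this conclusion to the kernel pairs of the covers. It shows that the quotients $a\prod Y_k$ and $\prod aY_k$ of $\prod aZ_k$ have the same kernel pair. So the comparison is invertible.
\end{proof}

\subsection{A base without Scott topoi}
One might hope to rescue the adjunction over any base by enlarging the codomain of $\pt_\ce$. This is impossible.

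\begin{thm}\label{failure}
There are a locally small, cocomplete, Boolean base $\ce$ and a countable poset $\JJ\in\EAcc_\omega$ with the following property. There is no universal functor $\JJ\to\pt_\ce(\cg)$ preserving filtered colimits, with $\cg$ a bounded $\ce$-topos.
\end{thm}

\begin{con}
We argue externally, and use a large group as Roberts does in his topos refuting WISC \cite{Rob}. Take a copy $\QQ_\alpha$ of the additive group $\QQ$ for each ordinal $\alpha$. An object of $\ce$ is a set with commuting actions of the $\QQ_\alpha$, in which each element is fixed by all but finitely many copies. On each object, only a set of copies act nontrivially. Morphisms are equivariant maps.

Finite limits and small colimits are computed as for sets. The power object of $X$ consists of the subsets stable under all but finitely many copies. So $\ce$ is a Boolean base, and the functor equipping a set with the trivial actions is logical.

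Let $\JJ=\NN\times(\NN\cup\{\infty\})$ be Johnstone's dcpo \cite{Joh81}, with trivial actions. Here $(m,n)\leq(m',n')$ if either $m=m'$ and $n\leq n'$, or $n'=\infty$ and $n\leq m'$. A directed subset with no greatest element is an infinite subset of some $\{m\}\times\NN$, and its supremum is $(m,\infty)$.
\end{con}

\begin{proof}[Proof of Thm.~\ref{failure}]
All internal subsets of $\JJ$ are constant, so $\JJ$ has filtered colimits over $\ce$. Let $\mu$ be a family containing $\JJ$, and let $D$ be a $\mu$-filtered diagram in $\JJ$. Each $p\in\JJ$ satisfies ``$p\notin\operatorname{im}D$ or $p\leq D(i)$'' for some $i$. By commutation with products indexed by $\JJ$, one $i$ works for all $p$. So $D$ attains its supremum, and $\JJ$ is $\mu$-accessible.

A functor $\JJ\to\Set$ over $\ce$ preserving filtered colimits amounts to an ordinary functor $F:\JJ\to\ce$ with $F(m,\infty)=\colim_nF(m,n)$ for all $m$. Suppose that a universal functor exists, and test it against the object classifier. This identifies $\cg$ with the category of these $F$, and identifies $\gamma^*I$ with the constant functor at $I$.

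Let $B$ be as in Rem.~\ref{facts}(1). Choose distinct ordinals $\alpha_0,\alpha_1,\dots$ such that each $\QQ_{\alpha_m}$ acts trivially on all values of $B$. Define
\[F(m,n)=\QQ\big/\tfrac1{n!}\mathbb Z,\qquad F(m,\infty)=1,\]
with the quotient maps as transitions. On $F(m,n)$, let $\QQ_{\alpha_m}$ act by translation and let the other copies act trivially. Then $F\in\cg$, so there are a subobject $H\subseteq B\times\gamma^*I$ and an epimorphism $H\to F$. Monomorphisms and epimorphisms of $\cg$ are pointwise.

Pick $(b,i)\in H(0,0)$, and pick $m$ such that $\QQ_{\alpha_m}$ fixes $i$. Since $(0,0)\leq(m,\infty)$, the set $H(m,\infty)$ has an element with second coordinate $i$. Hence so does $H(m,n)$ for some finite $n$. That element is fixed by $\QQ_{\alpha_m}$, and so is its image in $F(m,n)$. But $F(m,n)$ has no fixed point, a contradiction.
\end{proof}

\section{Geometry}\label{geometry}

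In this section the base is the ordinary category of sets, and a dcpo is a poset with directed suprema.

\begin{thm}\label{universal}
For every small category $C$ there is a dcpo $P$, of cardinality at most $|\mathrm{Mor}(C)|+\aleph_0$, such that $\Set^C$ is a subtopos and a retract of $\Sc(P)$. Hence every Grothendieck topos is a subtopos of the Scott topos of a dcpo.
\end{thm}

\subsection{The poset}
As in \cite{Joh81,ZX}, we encode convergence among maximal elements by chains below them. We add a second kind of chain, which encodes composition in $C$.

\begin{con}[Vertices]
A \emph{vertex of height $k\in\NN$} is, recursively, a tuple $v=(k,c_v,S,(f_{uv})_{u\in S})$. Here $c_v$ is an object of $C$, $S$ is a finite set of vertices of height less than $k$, and the $f_{uv}:c_u\to c_v$ are arbitrary arrows. We write $h(v)=k$, and $u\prec v$ for $u\in S$. This relation is not transitive. A \emph{triangle} is a triple $(u,v,w)$ with $u\prec v$, $v\prec w$, $u\prec w$ and $f_{vw}f_{uv}=f_{uw}$.
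\end{con}

\begin{con}[The poset $P$]
The \emph{block} of a vertex $v$ consists of $v$, a column $(a_{v,n})_{n\in\NN}$, and a column $(b_{uv,n})_{n\in\NN}$ for each $u\prec v$. Let $P$ be the disjoint union of the blocks, with the following relations.
\begin{enumerate}
\item[(i)] The block of $v$ lies below $v$. For $n\leq n'$ we have $a_{v,n}\leq a_{v,n'}$, $b_{uv,n}\leq b_{uv,n'}$ and $a_{v,n}\leq b_{uv,n'}$.
\item[(ii)] If $u\prec v$ and $n\leq h(v)$, then $a_{u,n}\leq v$, and $a_{u,n}\leq b_{uv,n'}$ for all $n'$.
\item[(iii)] If $(u,v,w)$ is a triangle and $n\leq h(w)$, then $b_{uv,n}\leq w$.
\end{enumerate}
The only nonobvious cases of transitivity are $a_{v,n}\leq b_{uv,n'}\leq w$ and $a_{u,n}\leq b_{uv,n'}\leq w$. In both, $n\leq h(w)$, so (ii) applies.

Define $\pi:P\to C$ by sending the block of $v$ to $c_v$ and its relations to identities. A relation from the block of $u$ to the block of $v\neq u$ is sent to $f_{uv}$. A chain $p<q<r$ meeting three blocks comes from a triangle, so $\pi$ is a functor.
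\end{con}

\begin{rem}[$P$ is a dcpo]
Vertices are maximal. So a directed subset with no greatest element has a cofinal part that is an infinite subset of one column. The only upper bound of a column in the block of $v$ is $v$. Hence $P$ is a dcpo, and $F:P\to\Set$ lies in $\Sc(P)$ if and only if
\[\colim_nF(a_{v,n})\cong F(v)\cong\colim_nF(b_{uv,n})\]
canonically, for all $v$ and all $u\prec v$. In particular, precomposition with $\pi$ is an inverse image functor $\pi^*:\Set^C\to\Sc(P)$. For $y\in F(p)$ and $p\leq q$, we write $y|q$ for the image of $y$ in $F(q)$.
\end{rem}

\subsection{The embedding}

\begin{con}[The functor $L$]
Let $F\in\Sc(P)$ and $c\in C$. An \emph{element} of $F$ over $c$ is a triple $\xi=(v,x,g)$ with $x\in F(v)$ and $g:c_v\to c$. We call $v$ its \emph{root}. For $u\prec v$, $y\in F(a_{u,h(v)})$ and $g:c_v\to c$, we say that there is a \emph{step}
\[(u,\ y|u,\ gf_{uv})\longrightarrow(v,\ y|v,\ g).\]
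Let $LF(c)$ be the set of elements over $c$, modulo the equivalence relation generated by steps. This defines $L:\Sc(P)\to\Set^C$. By the Yoneda lemma, a map $LF\to X$ is a family of functions $\phi_v:F(v)\to X(c_v)$ such that
\begin{equation}\label{invariance}
\phi_v(y|v)=f_{uv}\,\phi_u(y|u)\qquad\text{for all }u\prec v\text{ and }y\in F(a_{u,h(v)}).
\end{equation}
\end{con}

\begin{con}[Transport]
Fix $c$. A vertex $w$ \emph{receives} $\xi=(v,x,g)$ if $v\prec w$, $c_w=c$ and $f_{vw}=g$. Choose a lift $\tilde x\in F(a_{v,n})$ of $x$. For $w$ receiving $\xi$ with $h(w)\geq n$, put
\[\xi^w=(w,\ \tilde x|w,\ 1_c).\]
There is a step $\xi\to\xi^w$. We say \emph{for high $w$} to mean for all $w$ whose height exceeds some bound depending on the data.
\end{con}

\begin{lem}\label{transport}
\leavevmode
\begin{enumerate}
\item Finitely many elements over $c$ with distinct roots, possibly of different functors, are simultaneously received by vertices of arbitrarily large height.
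\item For $t:F\to G$, we have $t(\xi^w)=(t\xi)^w$ for high $w$ receiving $\xi$.
\item If $\xi\to\xi'$ is a step, then $\xi^w=\xi'^w$ for high $w$ receiving both.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds by the definition of vertices. Two lifts of $x$ agree far up the column, so for high $w$ the element $\xi^w$ does not depend on the lift. This gives (2).

For (3), let the step be given by $u\prec v$, $y$ and $g$. Let $z$ be the chosen lift of $y|v$. Both $y$ and $z$ map into $F(b_{uv,n})$ for large $n$, and they agree in $F(v)$. So they agree in some $F(b_{uv,n})$. If $w$ receives both elements, then $f_{uw}=gf_{uv}$ and $f_{vw}=g$, so $(u,v,w)$ is a triangle. If also $h(w)\geq n$, then $b_{uv,n}\leq w$ and hence $y|w=z|w$. Since $y$ is a lift of $y|u$, the claim follows.
\end{proof}

\begin{lem}\label{rightadjoint}
$L$ has a fully faithful right adjoint $R$, and $L\pi^*\cong\mathrm{id}$.
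\end{lem}

\begin{proof}
The map $L\pi^*X\to X$ sending $(v,x,g)$ to $gx$ is well defined. It is surjective, because each $c$ is some $c_v$. Suppose that $\xi$ and $\zeta$ have the same image $z$. After replacing $\zeta$ by a transport, we may assume that their roots differ. Then $\xi^w=(w,z,1_c)=\zeta^w$ for high $w$ receiving both. So $L\pi^*X\cong X$.

For $p$ in the block of $v$, let $RX(p)$ be the set of families $(x_w)$, indexed by the vertices $w\geq p$ and with $x_w\in X(c_w)$, subject to the following condition. If $p=a_{v,n}$, then $x_w=f_{vw}x_v$ for all $w\neq v$. If $p=b_{uv,n}$, then this equation holds for high $w$. If $p=v$, there is no condition. Restriction of families makes $RX$ a functor, by the definition of triangles. Along each column of the block its colimit is $X(c_v)$. So $RX\in\Sc(P)$.

A map $F\to RX$ is a family $(\phi_v)$ such that $(\phi_w(y|w))_{w\geq p}$ lies in $RX(p)$ for all $p$ and all $y\in F(p)$. For the columns $a$, this is \eqref{invariance}. For $p=b_{uv,n}$ it then holds automatically, because far up the column $y$ agrees with an element coming from some $F(a_{v,n'})$. So $L\dashv R$.

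The functors $RX$ and $\pi^*X$ agree on the vertices and the columns $a$, and $L$ uses only these. So the counit is the isomorphism above, and $R$ is fully faithful.
\end{proof}

\begin{lem}\label{products}
$L$ preserves finite products.
\end{lem}

\begin{proof}
We have $L1=L\pi^*1=1$. We identify an element of $F\times G$ with a pair of elements having the same root and arrow.

Let $\xi$ and $\zeta$ be elements of $F$ and $G$ over $c$ with distinct roots. Let $\langle\xi,\zeta\rangle\in L(F\times G)(c)$ be the class of $(\xi^w,\zeta^w)$, for any $w$ at which both transports are defined. This does not depend on $w$. Indeed, given another choice $w'$, take a high $r$ receiving $\xi,\zeta,\xi^w,\xi^{w'}$. By Lem.~\ref{transport},
\[(\xi^w,\zeta^w)^r=(\xi^r,\zeta^r)=(\xi^{w'},\zeta^{w'})^r.\]

By Lem.~\ref{transport}(3), the bracket is unchanged when one argument moves by a step whose two roots differ from the root of the other argument. We claim that it depends only on the two classes. Suppose that $\langle\xi',\zeta'\rangle$ is also defined, and fix zigzags of steps from $\xi$ to $\xi'$ and from $\zeta$ to $\zeta'$. Choose a transport $\zeta^+$ of $\zeta$ whose root is higher than all roots in these zigzags. Choose a transport $\xi^+$ of $\xi'$ whose root is higher still. Then
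\[\langle\xi,\zeta\rangle=\langle\xi,\zeta^+\rangle=\langle\xi^+,\zeta^+\rangle=\langle\xi^+,\zeta'\rangle=\langle\xi',\zeta'\rangle.\]

Any two classes have representatives with distinct roots. So the bracket defines a section of the comparison $L(F\times G)(c)\to LF(c)\times LG(c)$. This section is surjective. Given an element $(\xi,\zeta)$ of $F\times G$, take a transport $\zeta^+$ of $\zeta$ and a high $r$ receiving $\xi$ and $\zeta^+$. Then $\langle\xi,\zeta^+\rangle$ is the class of $(\xi^r,\zeta^r)=(\xi,\zeta)^r$, which is the class of $(\xi,\zeta)$.
\end{proof}

\begin{lem}\label{monos}
$L$ preserves monomorphisms.
\end{lem}

\begin{proof}
Let $G\subseteq F$ in $\Sc(P)$ and let $\alpha\in LG(c)$. Call an element $\xi$ of $F$ \emph{good} if there are $w$ of arbitrarily large height such that $\xi^w$ is an element of $G$ of class $\alpha$. By Lem.~\ref{transport}(2), an element of $G$ is good if and only if its class is $\alpha$.

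Let $\xi$ be good, and let $\xi'$ be joined to $\xi$ by a step in either direction. Choose a witness $w$ for $\xi$ that is higher than both roots. For high $r$ receiving $\xi$, $\xi'$ and $\xi^w$, we have $\xi'^r=\xi^r=(\xi^w)^r$, and this is an element of $G$ of class $\alpha$. So $\xi'$ is good. Hence elements of $G$ that are equivalent in $F$ are equivalent in $G$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{universal}]
Let $A,B\subseteq F$ in $\Sc(P)$. The union $A\cup B$ is the pushout of $A\leftarrow A\cap B\to B$. By Lems.~\ref{rightadjoint} and~\ref{monos}, $L$ sends this square to a pushout of monomorphisms, which is also a pullback. Since $L(A\cup B)\to LF$ is monic, $L(A\cap B)=LA\cap LB$.

An equalizer is the intersection of two graphs in a product. So by Lem.~\ref{products}, $L$ is left exact. By Lem.~\ref{rightadjoint}, $L\dashv R$ is a geometric embedding $\Set^C\to\Sc(P)$, and $\pi^*$ is the inverse image of a retraction. The bound on $|P|$ is clear from the construction. Finally, every Grothendieck topos is a subtopos of some $\Set^C$.
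\end{proof}

\subsection{Consequences}

\begin{cor}\label{countable}
There is a countable dcpo $P$ such that $\Set$ is a full subcategory of $\pt\,\Sc(P)$. The topos $\Sc(P)$ is neither localic nor locally decidable.
\end{cor}

\begin{proof}
Take for $C$ a skeleton of the category of finite sets, so that $\pt(\Set^C)\simeq\Set$. Geometric embeddings are fully faithful on points. So some morphism of points of $\Sc(P)$ is not monic.

A morphism of points is injective on each decidable object. In a locally decidable topos these objects generate, so all morphisms of points are monic. The same holds in a localic topos, whose points form a preorder.
\end{proof}

This answers Henry's question negatively. Since $P\to1$ is faithful, it also shows that $\Sc$ need not send faithful functors to localic morphisms, which was asked in \cite[\S7.4]{DL}.

\begin{rem}[Abstract elementary classes]\label{aec}
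In \cite[\S4.3.2]{DL} and \cite{DL2} it is stated that $\Sc$ sends abstract elementary classes to locally decidable topoi. This is false. Sending an element of a dcpo to its set of Scott open neighbourhoods is a full embedding into a powerset, and it preserves directed suprema. So every dcpo satisfies the categorical definition of abstract elementary class \cite[5.7]{BR} used there, and Cor.~\ref{countable} is a counterexample.

The restricted functor of points still has a left biadjoint. The quotients of decidable objects of $\Sc(\ca)$ form a locally decidable topos, closed under colimits and finite limits \cite{Joh83}. Inverse images preserve decidable objects and quotients, so this topos has the required universal property.
\end{rem}

\section{Toolbox}\label{toolbox}

We return to the internal logic of an arbitrary base, and fix an arity $\lambda$.

\subsection{Filteredness}

\begin{lem}\label{directed}
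Let $\kappa$ be regular. A preorder $I$ in which every $\kappa$-small subset has an upper bound is $\kappa$-filtered.
\end{lem}

\begin{proof}
$I$ is filtered by (R1). Let $(D_k)_{k\in K}$ be diagrams $I\to\Set$, with $K$ $\kappa$-small.

Consider a $\kappa$-small family of pairs $x_z,y_z\in D_{k(z)}(i)$, each of which becomes equal in the colimit. We claim that they all become equal at one $j\geq i$. Apply (R3) to the set of those $(z,j)$ for which the pair $z$ is equal at $j$. Then take an upper bound of $i$ and the resulting $j$'s. This proves the claim, and shows that $\colim_i\prod_kD_k(i)\to\prod_k\colim_iD_k(i)$ is injective.

Now take $(\xi_k)$ in the codomain. By (R3) there is a $\kappa$-small set $Z$ of triples $(k,i,x)$, with $x\in D_k(i)$ representing $\xi_k$, that surjects onto $K$. Move all these representatives to a common stage. By the claim, applied to $Z\times_KZ$, those with the same $k$ agree at a later stage $j$. They then define an element of $\prod_kD_k(j)$ mapping to $(\xi_k)$.
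\end{proof}

\begin{lem}\label{sound}
Let $M:C\to\Set$, and let $I$ be the opposite of its category of elements. The following are equivalent, and when they hold we call $M$ \emph{$\lambda$-flat}.
\begin{enumerate}
\item[(a)] $-\otimes M:\Set^{C^\circ}\to\Set$ is $\lambda$-exact.
\item[(b)] Every $\lambda$-small family of objects of $I$ has a cocone. For every $\lambda$-small family of pairs $f_k,g_k:i_k\to j$, there is $h:j\to j'$ with $hf_k=hg_k$ for all $k$.
\item[(c)] $I$ is $\lambda$-filtered.
\end{enumerate}
Taking $M=1$, we see that (b) and (c) are equivalent for every small category $I$.
\end{lem}

\begin{proof}
For (a)$\Rightarrow$(b), apply (a) to products $\prod_kC(-,c_k)$ and to equalizers of pairs $C(-,d)\rightrightarrows\prod_kC(-,c_k)$. For (c)$\Rightarrow$(a), note that $Y\otimes M=\colim_IY$.

Assume (b). Then $I$ is filtered. Let $(D_k)_{k\in K}$ be diagrams, with $K\in\lambda$. Given an element of $\prod_k\colim D_k$, use projectivity of $K$ to choose representatives, and move them along a cocone. So the comparison map is surjective.

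Suppose that $x,y\in\prod_kD_k(i)$ have the same image. Choose arrows $f_k:i\to j_k$ with $f_kx_k=f_ky_k$. By (b) there are arrows $g_k:j_k\to j$ and $g:i\to j$, and then an arrow $h$ with $hg_kf_k=hg$ for all $k$. So $hg$ identifies $x$ and $y$.
\end{proof}

\subsection{A Löwenheim--Skolem lemma}
For $M:C\to\Set$ put $|M|=\sum_cM(c)$. We call $M$ $\kappa$-small if $|M|$ is.

\begin{defn}\label{axiomatic}
A full subcategory $\cm\subseteq\Set^C$ is \emph{axiomatic} if it is defined by a condition
\[\forall s\in S\ \ \forall\bar x\in|M|^{<\lambda}\ \ \big(\varphi(s,\bar x)\Rightarrow\exists y\in|M|\ \psi(s,\bar x,y)\big).\]
Here $S$ is a set, and $\varphi,\psi$ are bounded formulas that may mention the action of $C$ but do not quantify over elements of $M$. In particular, their truth is unchanged on passing to a subfunctor containing the arguments. Finitely many such conditions can be merged by summing the sets $S$.
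\end{defn}

\begin{lem}\label{LS}
Let $\cm$ be axiomatic. Suppose that $\lambda\lhd\kappa$, and that $S$ and the set of arrows of $C$ are $\kappa$-small.
\begin{enumerate}
\item Each $M\in\cm$ is the $\kappa$-filtered union of its $\kappa$-small subfunctors lying in $\cm$.
\item The $\kappa$-small objects of $\cm$ are $\kappa$-presentable in $\Set^C$. Up to isomorphism they form a small full subcategory.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Q$ be the set of $\kappa$-small subfunctors of $M$. By regularity, each $\kappa$-small subset of $|M|$ generates one. Put $A\prec B$ if $A\subseteq B$ and, for all $s\in S$ and $\bar x\in|A|^{<\lambda}$ satisfying $\varphi$, some $y\in|B|$ satisfies $\psi$. This relation is transitive.

It is also $\lambda$-directed. The union $A$ of a $\lambda$-small family in $Q$ is $\kappa$-small. By (S1), so is the set of pairs $(s,\bar x)\in S\times|A|^{<\lambda}$ satisfying $\varphi$. By (R3) these pairs have a $\kappa$-small set of witnesses. Together with $A$, the witnesses generate an upper bound.

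By (S2), any $A\in Q$ belongs to a $\kappa$-small $\lambda$-directed $Q_0\subseteq Q$. The subfunctor $N=\bigcup Q_0$ is $\kappa$-small. Given $\bar x\in|N|^{<\lambda}$, projectivity lets us choose, for each entry, a member of $Q_0$ containing it. Directedness then gives $B\prec B'$ in $Q_0$ with $\bar x$ in $B$. So $N\in\cm$.

Thus every $\kappa$-small subset of $|M|$ lies in a $\kappa$-small subfunctor belonging to $\cm$. These subfunctors cover $M$, and any $\kappa$-small set of them has an upper bound among them. Now apply Lem.~\ref{directed}.

(2) If $N$ is $\kappa$-small, then $\Set^C(N,-)$ is an equalizer of two $\kappa$-products of evaluation functors. So it preserves $\kappa$-filtered colimits. The structures of an object of $\cm$ on the members of $\kappa$ form a set, because the defining condition is bounded.
\end{proof}

\section{Final remarks and open problems}

Thm.~\ref{criterion} settles the finitary case. For uncountable $\lambda$ we have only a sufficient condition, although it covers all the bases in the conjecture.

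\begin{question}
Does Thm.~\ref{adjunction} have an analogue for uncountable $\lambda$ over a Grothendieck topos in which $\lambda$-small products do not preserve epimorphisms? Our proof uses this hypothesis in Lems.~\ref{sound} and~\ref{LS}.
\end{question}

\begin{question}
Can the dcpo in Thm.~\ref{universal} be taken to be a complete lattice, if one asks only for a subtopos?
\end{question}

\end{document}
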